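\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\V}{\mathscr V}
\newcommand{\Vc}{\mathscr V_{\rm cov}}
\newcommand{\B}{\mathscr B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\ba}{\mathbf a}
\newcommand{\bfm}{\mathbf m}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vep}{\varepsilon}
\newcommand{\cc}{{^\circ}}
\newcommand{\defeq}{\stackrel{\rm def}{=}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
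\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{\bf Two-dimensional delta-Bose gas:\\ extremality among attractive interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $N\geq 3$, the two-dimensional $N$-body delta-Bose gas binds more strongly than any gas with an attractive pair potential and the same two-body binding energy. The inequality has the optimal constant, and it requires nothing of the shape, range or strength of the potential. Consequently, among two-dimensional stochastic heat equations with nonnegative noise covariance and a given second moment Lyapunov exponent, the critical stochastic heat flow has the largest exponents of all higher integer orders. We also prove rigidity: a sequence of such equations is asymptotically extremal for one order $N\geq 3$ if and only if all of its moments converge to those of the flow. The proofs rest on an exact formula. It writes the energy of an attractive gas as an average of energies of delta-Bose gases in which each pair collides at its own independent random displacement.
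\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
This paper compares the two-dimensional delta-Bose gas with the Hamiltonians
\begin{align}\label{def:H}
H^V_N\defeq-\frac12\sum_{i=1}^N\Delta_{x_i}-\sum_{i<j}V(x_i-x_j),\qquad x_i\in\R^2,
\end{align}
for general $V\geq 0$. The quantity compared is the binding energy
\[
\gamma_N(V)\defeq-\inf\operatorname{spec}H^V_N .
\]
The delta-Bose gas is the formal case $V=\Lambda\delta$. It is usually reached as a limit of \eqref{def:H} along finely tuned potentials. We show that it also solves an extremal problem in which no tuning appears. We first recall the background on binding energies and on the stochastic heat equation (SHE), and then describe the results.

\subsection{Binding energies in two dimensions}\label{sec:intro_DBG}
The two-body point interaction in the plane is determined by its binding energy $\beta>0$ \cite{AGHH}. The $N$-body Hamiltonian was constructed by Dell'Antonio, Figari and Teta~\cite{DFT}; see also Dimock and Rajeev~\cite{DR}. It was obtained as a limit of \eqref{def:H} by Gu, Quastel and Tsai~\cite{GQT} and by Griesemer and Hofacker~\cite{GH}. By scaling, its binding energy equals $r_N\beta$ for a universal number $r_N$.

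No closed formula for $r_N$ is known when $N\geq3$. Numerically, $r_3\approx16.52$ \cite{BT,HS} and $r_4\approx197.3$ \cite{PHM}. After the bounds of Ganguly and Nam~\cite{GN} and of Li and Wang~\cite{LW}, Frank and Seiringer~\cite[Theorem~1]{FS} proved the growth rate predicted by Hammer and Son~\cite{HS}:
\begin{align}\label{eq:FS}
\lim_{N\to\infty}\frac{\log r_N}{N}=\frac{8\pi}{a_*}.
\end{align}
Here $a_*\approx11.70$ is the best constant in $\|\nabla u\|_2^2\|u\|_2^2\geq\frac{a_*}2\|u\|_4^4$ on $\R^2$.

The results linking $r_N$ to ordinary potentials are asymptotic. For example, $\gamma_N(sV)/\gamma_2(sV)\to r_N$ as $s\searrow0$, for a fixed short-range $V$ and fixed $N$ \cite[Theorem~2]{FS}. For a given $V$, the classical bound is the Hall--Post inequality $\gamma_N(V)\leq(N-1)\gamma_2(NV/2)$ \cite{HP}. It does not control $\gamma_N(V)/\gamma_2(V)$, because planar binding energies are exponentially small in the inverse coupling~\cite{Simon}. In three dimensions this ratio is unbounded~\cite{Thomas}. We are not aware of a published bound on the planar ratio that is uniform in $V$, with any constant.

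\subsection{Moment growth for the two-dimensional SHE}\label{sec:intro_SHE}
Suppose that $V$ is also continuous and positive definite, and consider the It\^o equation
\begin{align}\label{def:SHE}
\partial_tX=\tfrac12\Delta X+X\xi,\qquad \E[\xi(z,t)\xi(z',t')]=V(z-z')\delta(t-t').
\end{align}
For $X(\cdot,0)=f$, moment duality (see \cite{BC,GQT}) gives
\begin{align}\label{eq:dual}
\E\big[\la X(\cdot,t),\varphi\ra^N\big]=\la \varphi^{\otimes N},\e^{-tH^V_N}f^{\otimes N}\ra .
\end{align}
Thus $\gamma_N(V)$ is the $N$-th moment Lyapunov exponent, and $\gamma_N/\gamma_2$ is a scale-free measure of intermittency.

In the critical window of Bertini and Cancrini~\cite{BC}, equation \eqref{def:SHE} converges to the critical stochastic heat flow of Caravenna, Sun and Zygouras~\cite{CSZ}. This was proved by Tsai~\cite{Tsai}, who characterized the flow by axioms which include that its moments are given by the delta-Bose gas. Its domain of attraction has since been enlarged by Drillick, Hou and Parekh~\cite{DHP} and by Cao, Rang and Wu~\cite{CRW}. These theorems start from a class of models and a critical tuning. They do not compare the flow with the equations outside the critical window.

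\subsection{Overview of main results}\label{sec:overview}
Our main result (Theorem~\ref{thm:sharp}) is the identity
\begin{align}\label{main}
r_N=\sup_{V\geq0}\frac{\gamma_N(V)}{\gamma_2(V)}\qquad\text{for every }N\geq2 .
\end{align}
So the zero-range value $16.52\ldots$ bounds the three-body to two-body ratio of every attractive potential in the plane, and \eqref{eq:FS} becomes a bound that is uniform over all of them. We also describe the maximizing sequences (Theorem~\ref{thm:rigid}). For noise covariances normalized by $\gamma_2=1$, the single condition $\gamma_3\to r_3$ is equivalent to the convergence of all moments to those of the stochastic heat flow.

The starting point is the stochastic relative motion of Chen~\cite{Chen}. This diffusion represents the two-body delta-Bose gas, and for $\beta=1$ it has generator $\Delta+\nabla\log\rho_*\cdot\nabla$, where
\begin{align}\label{def:rho}
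\rho_*(z)\defeq\pi^{-1}K_0(|z|)^2
\end{align}
and $K_0$ is the Macdonald function. The proof of \eqref{main} combines three facts.
\begin{itemize}[leftmargin=3\labelsep]
\item If $\gamma_2(V)=1$, the squared two-body ground state of $V$ is a mixture of translates of $\rho_*$.
\item Once a product of two-body ground states is factored out of the wave function, the $N$-body energy is \emph{linear in each squared factor}. Hence it is exactly an average of energies of delta-Bose gases with interactions $\delta(x_i-x_j-a_{ij})$, where the displacements $a_{ij}$ are independent.
\item Displacing the collisions cannot lower the ground state energy.
\end{itemize}

Several ingredients come from elsewhere. Powers of Green functions are known to be Green functions; see Eisenbaum~\cite{Eisenbaum}, Dellacherie et al.~\cite{DDMSV}, and the results on potential matrices that they use. We reprove the case needed here. Products of pair functions go back to Jastrow~\cite{Jastrow}. A product of Macdonald functions is suggested for the many-body problem in \cite{Chen}, and a many-body Feynman--Kac-type formula of a different form is obtained in \cite{Chen2}. Replacing a Fourier transform by its modulus is a known rearrangement \cite{LS}, also used in \cite{FS}. To our knowledge, the mixture formula, \eqref{main} and the rigidity theorem are new.
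\smallskip

\noindent{\bf Organization.} Section~\ref{sec:main} states the results. Section~\ref{sec:two} treats two particles. Section~\ref{sec:many} proves the mixture formula and \eqref{main}. Sections~\ref{sec:conv} and~\ref{sec:rigid} prove the rigidity theorem, and Section~\ref{sec:other} proves the remaining statements.
\smallskip

\noindent{\bf Frequently used notation.} Pairs $(i,j)$ with $i<j$ are denoted by $\sigma,\tau,\upsilon$, and $x_\sigma\defeq x_i-x_j$. For $k\in\R^2$, the vector $k_\sigma\in\R^{2N}$ has $k$ in position $i$, $-k$ in position $j$ and zeros elsewhere, so that $k_\sigma\cdot x=k\cdot x_\sigma$. The closed disc of radius $M$ about the origin is $B_M$. We write $\|\cdot\|$ for $L^2$ norms and $\widehat\Psi$ for the unitary Fourier transform. Constants $c,C\in(0,\infty)$ may change between occurrences.

\section{Formulations of main results}\label{sec:main}
\subsection{The potentials and the delta-Bose gas}
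Let $\V$ be the set of bounded, measurable, even functions $V:\R^2\to[0,\infty)$ that vanish at infinity and are not a.e.\ zero. Let $\Vc$ consist of those $V\in\V$ that are continuous and positive definite. The operator $H^V_N$ acts on $L^2(\R^{2N})$. Restricting it to bosons does not change $\gamma_N(V)$. Neither does removing the center of mass, which means working on
\[
\X_N\defeq\{x\in\R^{2N};\,x_1+\cdots+x_N=0\}.
\]
We write $\X$ when either $\R^{2N}$ or $\X_N$ may be used.

For $N=2$, removing the center of mass leaves $h_V\defeq-\Delta-V$ on $L^2(\R^2)$. For $V\in\V$, the number $-\gamma_2(V)$ is a negative, simple eigenvalue of $h_V$. Its eigenfunction $\psi$, the {\bf ground state}, can be taken strictly positive. It lies in $C^1\cap W^{2,p}_{\rm loc}$ for all $p<\infty$. Since
\begin{align}\label{eq:scale}
\gamma_N(s^2V(s\,\cdot))=s^2\gamma_N(V),\qquad s>0,
\end{align}
we may normalize $\gamma_2(V)=1$.

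We use the following known theorem. Fix an even probability density $\varrho\in C_c^\infty(\R^2)$, and for $\lambda\in\R$ put
\[
\phi\defeq\varrho*\varrho,\qquad \phi_\vep\defeq\vep^{-2}\phi(\cdot/\vep),\qquad
\Lambda_\vep(\lambda)\defeq\frac{2\pi}{\log\vep^{-1}}+\frac{2\pi\lambda}{(\log\vep^{-1})^2}.
\]

\begin{thm}[\cite{GQT,GH}]\label{thm:known}
For each $N\geq2$ and $\lambda\in\R$, the operators $H_N^{\Lambda_\vep(\lambda)\phi_\vep}$ are bounded below uniformly in small $\vep$. As $\vep\searrow0$, they converge in the norm resolvent sense to the delta-Bose Hamiltonian with two-body binding energy $\beta=C(\phi)\e^{2\lambda}$.
\end{thm}

The uniform bound and strong convergence are in \cite{GQT}, and norm convergence is in \cite{GH}. Let $H^*_N$ be the limit for $\beta=1$, and set $r_N\defeq-\inf\operatorname{spec}H^*_N$. Then $r_2=1$, and we put $r_1\defeq0$. The relative part $h_*$ of $H_2^*$ has the normalized ground state $\psi_*\defeq\sqrt{\rho_*}$, with eigenvalue $-1$ \cite{AGHH}.

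\subsection{The mixture formula}
For a family $\boldsymbol\rho=(\rho_\sigma)$ of functions on $\R^2$ and a complex-valued $g\in C^1_c(\X)$, set
\begin{align}
\cN[\boldsymbol\rho](g)&\defeq\int_\X|g|^2\prod_\sigma\rho_\sigma(x_\sigma)\,\d x,\notag\\
\cQ[\boldsymbol\rho](g)&\defeq\int_\X\Big(\frac12|\nabla g|^2-\binom N2|g|^2\Big)\prod_\sigma\rho_\sigma(x_\sigma)\,\d x\label{def:Q}\\
&\quad-\frac14\sum_{\{\sigma,\tau\}}\int_\X|g|^2\,\nabla_x[\rho_\sigma(x_\sigma)]\cdot\nabla_x[\rho_\tau(x_\tau)]\prod_{\upsilon\neq\sigma,\tau}\rho_\upsilon(x_\upsilon)\,\d x.\notag
\end{align}
The sum runs over unordered pairs of distinct $\sigma,\tau$. For displacements $\ba=(a_\sigma)$ with $a_\sigma\in\R^2$, let $\cN_\ba$ and $\cQ_\ba$ denote these forms for $\rho_\sigma=\rho_*(\cdot-a_\sigma)$, and let
\[
\Pi_\ba(x)\defeq\prod_\sigma\psi_*(x_\sigma-a_\sigma).
\]
Then $\cQ_\ba(g)$ is the energy of the wave function $g\Pi_\ba$ in the delta-Bose gas whose pair $\sigma$ collides on $\{x_\sigma=a_\sigma\}$. Lemma~\ref{lem:approx} makes this precise. For $N=2$ and $\X=\X_2$, the form $\cQ_\ba+\cN_\ba$ is a constant multiple of $\int|\nabla g|^2\rho_*(z-a)\d z$, the Dirichlet integral of the stochastic relative motion of \cite{Chen} centered at $a$.

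For $V\in\V$ with ground state $\psi$, the corresponding objects are
\[
\cE^V_\ba(\Psi)\defeq\int_\X\Big(\frac12|\nabla\Psi|^2-\sum_\sigma V(x_\sigma-a_\sigma)|\Psi|^2\Big)\d x,\qquad
\Pi^V_\ba(x)\defeq\prod_\sigma\psi(x_\sigma-a_\sigma).
\]
We omit $\ba$ from these two symbols when $\ba=0$. The functions $g\Pi^V$ with $g\in C_c^1(\X)$ are exactly the functions in $C_c^1(\X)$, so they form a core for $\cE^V$.

\begin{thm}[Mixture formula]\label{thm:mix}
Let $V\in\V$ satisfy $\gamma_2(V)=1$, and let $\psi>0$ be a ground state. There is a positive measure $m$ on $\R^2$, of total mass $\|\psi\|^2$, such that
\begin{align}\label{eq:mix2}
\psi^2=\rho_**m\quad\text{a.e.}
\end{align}
With $\bfm(\d\ba)\defeq\prod_\sigma m(\d a_\sigma)$, we have, for all $N\geq2$ and $g\in C_c^1(\X)$,
\begin{align}\label{eq:mixN}
\cE^V(g\Pi^V)=\int\cQ_\ba(g)\,\bfm(\d\ba),\qquad \|g\Pi^V\|^2=\int\cN_\ba(g)\,\bfm(\d\ba).
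\end{align}
\end{thm}

\subsection{The sharp inequality}
\begin{thm}[Extremality]\label{thm:sharp}
For all $N\geq2$ and $V\in\V$,
\begin{align}\label{eq:sharp}
\gamma_N(V)\leq r_N\,\gamma_2(V).
\end{align}
The constant $r_N$ is optimal, even within $\Vc$. For $N\geq3$, the inequality is strict.
\end{thm}

The regularity built into $\V$ is only a convenience. Proposition~\ref{prop:measure} extends \eqref{eq:sharp} to all even, positive Radon measures. For the SHE we obtain bounds that hold at every noise strength and every time.

\begin{cor}\label{cor:SHE}
Let $V\in\Vc$ and $t>0$, and let $f,\varphi\in C_c(\R^2)$ be nonnegative with $\|f\|=\|\varphi\|=1$. Let $X$ solve \eqref{def:SHE} with $X(\cdot,0)=f$. Put $Y\defeq\la X(\cdot,t),\varphi\ra$ and $\theta\defeq\gamma_2(V)t$.
\begin{enumerate}[label={\rm(\arabic*$\cc$)}]
\item $\E[Y^N]\leq\e^{r_N\theta}$ for every $N\geq2$.
\item For each $\eta\in(0,1)$, there is a constant $C(\eta)$, depending on $\eta$ only, such that
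\[
\P(Y\geq\e^y)\leq\exp\Big(-(1-\eta)\frac{a_*}{8\pi}\,y\log\frac y\theta\Big),\qquad y\geq C(\eta)\theta .
\]
\end{enumerate}
\end{cor}

\subsection{Rigidity of the maximizing sequences}
\begin{defi}\label{def:conc}
Let $V_n\in\V$ satisfy $\gamma_2(V_n)=1$, and let $c_n\in\R^2$. We say that $\{V_n\}$ {\bf concentrates at} $\{c_n\}$ if the ground states $\psi_n>0$ can be normalized so that $\psi_n(c_n+\cdot)^2\to\rho_*$ in $L^1_{\rm loc}(\R^2)$.
\end{defi}

\begin{thm}[Rigidity]\label{thm:rigid}
Let $V_n\in\V$ satisfy $\gamma_2(V_n)=1$.
\begin{enumerate}[label={\rm(\arabic*$\cc$)}]
\item If $\gamma_N(V_n)\to r_N$ for some $N\geq3$, then $\{V_n\}$ concentrates at some $\{c_n\}$.
\item If $V_n\in\Vc$ for all $n$, the following are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\gamma_N(V_n)\to r_N$ for some $N\geq3$;
\item $\gamma_N(V_n)\to r_N$ for every $N\geq3$;
\item $\{V_n\}$ concentrates at the origin;
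\item $\e^{-tH^{V_n}_N}\to\e^{-tH^*_N}$ strongly on $L^2(\R^{2N})$ for all $N\geq2$ and $t\geq0$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rmk}
By \eqref{eq:dual}, condition (d) is the convergence of the moments of \eqref{def:SHE} to those of the stochastic heat flow. We do not prove convergence in law here, and our results concern integer moments only. The numerical values of $r_3$ and $r_4$ play no role in the proofs, and \eqref{eq:FS} is used only for Corollary~\ref{cor:SHE}~(2$\cc$).
\end{rmk}

\section{Two-body ground states as mixtures}\label{sec:two}
In this section we prove \eqref{eq:mix2} and use it to study concentration. We then fix a sequence of reference potentials for the rest of the paper.

\subsection{Proof of the two-body formula}
The idea is that $\rho_*$ is the potential density of a killed L\'evy process, and that $\psi^2$ is excessive for this process.

\begin{proof}[Proof of \eqref{eq:mix2}]
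{\sc Step 1.} Let $P_t$ be the centered Gaussian density on $\R^2$ with covariance $tI$. The kernel of $(1-\Delta)^{-1}$ is
\[
G=\int_0^\infty\e^{-t}P_{2t}\,\d t=\frac{K_0(|\cdot|)}{2\pi},
\]
so $\rho_*=4\pi G^2$. We have $4\pi(t+t')P_{2t}P_{2t'}=P_{2tt'/(t+t')}$. The substitution $(t,t')=(su,(1-s)u)$ therefore gives $\rho_*=\int_0^1\int_0^\infty\e^{-u}P_{2s(1-s)u}\,\d u\,\d s$. Hence
\begin{align}\label{eq:char}
\int\e^{\ii k\cdot z}\rho_*(z)\,\d z=\int_0^1\frac{\d s}{1+s(1-s)|k|^2}\defeq\frac1{\mathfrak b(|k|^2)} .
\end{align}
This exhibits $1/\mathfrak b$ as a Stieltjes function. The reciprocal of a nonzero Stieltjes function is a complete Bernstein function \cite[Theorem~7.3]{SSV}. So $\mathfrak b$ is the Laplace exponent of a subordinator killed at rate $\mathfrak b(0)=1$.

Subordinating Brownian motion yields a convolution semigroup $\{\nu_t\}$ of subprobability measures on $\R^2$ with characteristic functions $\e^{-t\mathfrak b(|k|^2)}$. By \eqref{eq:char}, $\int_0^\infty\nu_s\,\d s=\rho_*(z)\d z$. Since $\nu_t*\int_0^\infty\nu_s\,\d s=\int_t^\infty\nu_s\,\d s$, we get
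\begin{align}\label{eq:exc}
\nu_t*\rho_*\leq\rho_*\quad\text{a.e.}
\end{align}

\noindent{\sc Step 2.} The eigenvalue equation reads $\psi=G*(V\psi)=\psi_**f$, where $f\defeq V\psi/(2\sqrt\pi)$. Here $f\geq0$ because $V\geq0$. Minkowski's inequality in $L^2(\nu_t)$ and \eqref{eq:exc} give
\[
(\nu_t*\psi^2)(z)^{1/2}\leq\int(\nu_t*\rho_*)(z-y)^{1/2}f(y)\,\d y\leq\int\psi_*(z-y)f(y)\,\d y=\psi(z).
\]
Thus $m_t\defeq t^{-1}(\psi^2-\nu_t*\psi^2)\d z$ is a finite positive measure. As $t\searrow0$, its characteristic function converges pointwise to the continuous function $\mathfrak b(|k|^2)\int\e^{\ii k\cdot z}\psi(z)^2\d z$. By L\'evy's continuity theorem, this limit is the characteristic function of a positive measure $m$ of mass $\|\psi\|^2$. Comparing with \eqref{eq:char} proves \eqref{eq:mix2}.
\end{proof}

\subsection{Criteria for concentration}
For $M,p\in[1,\infty)$, let $\B_{M,p}$ be the Banach space $W^{1,3/2}(B_M)\cap L^p(B_M)$. Put
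\[
\kappa(a)\defeq\int_{B_1}\rho_*(z-a)\,\d z.
\]
This function is continuous and strictly positive. It is also radially nonincreasing, being a convolution of two such functions.

Near the origin, $\rho_*(z)=O(\log^2|z|)$ and $|\nabla\rho_*(z)|=O(|\log|z||/|z|)$. So $a\mapsto\rho_*(\cdot-a)$ is continuous into $\B_{M,p}$. Moreover, for all $a\in\R^2$,
\begin{align}\label{eq:kappa}
\|\rho_*(\cdot-a)\|_{\B_{M,p}}\leq C(M,p)\kappa(a),\qquad \inf_{z\in B_M}\rho_*(z-a)\geq c(M)\kappa(a).
\end{align}
For $|a|\leq M+2$, these bounds follow from compactness. For $|a|>M+2$ and $z\in B_M$, each of $\rho_*(z-a)$, $|\nabla\rho_*(z-a)|$ and $\kappa(a)$ is comparable to $\e^{-2|a|}/|a|$, because $K_0(r)$ and $-K_0'(r)$ are asymptotic to $\sqrt{\pi/(2r)}\,\e^{-r}$.

\begin{lem}\label{lem:conc}
For finite positive measures $\mu_n$ on $\R^2$, the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
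\item $\rho_**\mu_n\to\rho_*$ in $L^1_{\rm loc}$;
\item $\kappa\mu_n\to\kappa(0)\delta_0$ weakly as finite measures;
\item $\rho_**\mu_n\to\rho_*$ in every $\B_{M,p}$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:kappa}, the map $a\mapsto\rho_*(\cdot-a)/\kappa(a)$ is bounded and continuous into $\B_{M,p}$. Its integral against $\kappa\mu_n$ is $\rho_**\mu_n$. So (ii) implies (iii), and clearly (iii) implies (i).

Assume (i). Then $\int\kappa\,\d\mu_n\to\kappa(0)$. Let $l\in\mathbb N$ and $|a|\geq2l$. The open unit discs centered at $2ja/|a|$, $0\leq j<l$, are disjoint subsets of $B_{2l}$. The integral of $\rho_*(\cdot-a)$ over each of them is at least $\kappa(a)$. Hence
\[
\limsup_{n}\;l\int_{|a|\geq2l}\kappa\,\d\mu_n\leq\lim_n\int_{B_{2l}}\rho_**\mu_n\leq1,
\]
and $\{\kappa\mu_n\}$ is tight. Write a subsequential limit as $\kappa\mu$. Testing (i) against functions in $C_c$ gives $\rho_**\mu=\rho_*$. So $\mu$ is a probability measure, and $\mu=\delta_0$ because \eqref{eq:char} never vanishes.
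\end{proof}

\begin{lem}\label{lem:twobody}
Let $V_n\in\V$ satisfy $\gamma_2(V_n)=1$. Suppose that $u_n\in H^1(\R^2)$ satisfy $u_n\to\psi_*$ in $L^2$ and $\la u_n,(h_{V_n}+1)u_n\ra\to0$. Then $\{V_n\}$ concentrates at the origin.
\end{lem}
\begin{proof}
Normalize the ground states by $\int_{B_1}\psi_n^2=1$. The measures in \eqref{eq:mix2} then satisfy $\int\kappa\,\d m_n=1$. By \eqref{eq:kappa}, for each $M\geq1$, the functions $\psi_n$ are bounded in $L^4(B_M)$ and uniformly bounded away from zero on $B_M$.

Put $g_n\defeq u_n/\psi_n$. The ground state representation gives
\[
\int\psi_n^2|\nabla g_n|^2=\la u_n,(h_{V_n}+1)u_n\ra\to0,
\]
so $\nabla g_n\to0$ in $L^2(B_M)$. Let $b_n$ be the average of $g_n$ over $B_1$. The Poincar\'e--Sobolev inequality gives $g_n-b_n\to0$ in $L^4(B_M)$. By H\"older's inequality, $u_n-b_n\psi_n\to0$ in $L^2(B_M)$. Hence $|b_n|^2\psi_n^2\to\rho_*$ in $L^1_{\rm loc}$.
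\end{proof}

\subsection{The reference potentials}
\begin{lem}\label{lem:W}
There are potentials $W_j\in\Vc\cap C_c^\infty$ with $\gamma_2(W_j)=1$, whose supports shrink to the origin, such that the following hold for every $N\geq2$. Here $\Lambda_j\defeq\int W_j$.
\begin{enumerate}[label={\rm(\arabic*$\cc$)}]
\item $H_N^{W_j}\to H^*_N$ in the strong resolvent sense, and $\gamma_N(W_j)\to r_N$.
\item $\sup_j\gamma_N((1+\Lambda_j)W_j)<\infty$.
\item $\{W_j\}$ concentrates at the origin.
\end{enumerate}
\end{lem}
\begin{proof}
In Theorem~\ref{thm:known}, choose $\lambda$ so that $\beta=1$, and take small $\vep_j\searrow0$. Norm resolvent convergence and the uniform lower bound give $\gamma_N(\Lambda_{\vep_j}(\lambda)\phi_{\vep_j})\to r_N$. Define $W_j$ by rescaling these potentials as in \eqref{eq:scale} so that $\gamma_2(W_j)=1$. The scale factors tend to $1$, and dilations are strongly continuous. This proves (1$\cc$).

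Rescaling preserves integrals, so $\Lambda_j=\Lambda_{\vep_j}(\lambda)$. Since $2\pi<7$, we have $(1+\Lambda_j)\Lambda_j\leq\Lambda_{\vep_j}(\lambda+7)$ for large $j$. So (2$\cc$) follows from Theorem~\ref{thm:known} with $\lambda+7$.

By (1$\cc$) for $N=2$, the functions $u_j\defeq(h_{W_j}+2)^{-1}\psi_*$ converge in $L^2$ to $(h_*+2)^{-1}\psi_*=\psi_*$. Also $(h_{W_j}+1)u_j=\psi_*-u_j\to0$. Lemma~\ref{lem:twobody} gives (3$\cc$).
\end{proof}

From now on, whenever a sequence concentrates, its ground states carry the normalization of Definition~\ref{def:conc}.

\section{The many-body formula and the sharp inequality}\label{sec:many}
\subsection{Multilinearity of the energy}
\begin{lem}\label{lem:multi}
Let $g\in C^1_c(\X)$.
\begin{enumerate}[label={\rm(\arabic*$\cc$)}]
\item Put $p=3\binom N2$, and take $M\geq1$ such that $|x_\sigma|\leq M$ on the support of $g$ for all $\sigma$. Then $\boldsymbol\rho\mapsto\cN[\boldsymbol\rho](g)$ and $\boldsymbol\rho\mapsto\cQ[\boldsymbol\rho](g)$ are bounded multilinear forms on $\B_{M,p}$.
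\item Let $V\in\V$ satisfy $\gamma_2(V)=1$ and have ground state $\psi$. For $\rho_\sigma=\psi(\cdot-a_\sigma)^2$,
\[
\cE^V_\ba(g\Pi_\ba^V)=\cQ[\boldsymbol\rho](g),\qquad\|g\Pi^V_\ba\|^2=\cN[\boldsymbol\rho](g).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1$\cc$) Each $\rho_\sigma$ occurs exactly once in each term of \eqref{def:Q}. For $\sigma\neq\tau$, the variables $(x_\sigma,x_\tau)$ are part of a linear coordinate system on $\X$. So $|\nabla\rho_\sigma(x_\sigma)||\nabla\rho_\tau(x_\tau)|$ is controlled in $L^{3/2}$ on the support of $g$. By H\"older's inequality, any product of undifferentiated factors is controlled in $L^3$ there. One more application of H\"older's inequality gives the claim.

(2$\cc$) Write $\Pi=\Pi_\ba^V$ and $\psi_\sigma=\psi(x_\sigma-a_\sigma)$. We have $\frac12\Delta_x\psi_\sigma=(1-V(x_\sigma-a_\sigma))\psi_\sigma$. The product rule gives
\[
\Big(-\frac12\Delta-\sum_\sigma V(x_\sigma-a_\sigma)\Big)\Pi
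=-\bigg(\binom N2+\sum_{\{\sigma,\tau\}}\frac{\nabla\psi_\sigma\cdot\nabla\psi_\tau}{\psi_\sigma\psi_\tau}\bigg)\Pi .
\]
Integration by parts gives $\int|\nabla(g\Pi)|^2=\int(|\nabla g|^2\Pi^2-|g|^2\Pi\Delta\Pi)$. It remains to note that $\psi_\sigma\psi_\tau\nabla\psi_\sigma\cdot\nabla\psi_\tau=\frac14\nabla(\psi_\sigma^2)\cdot\nabla(\psi_\tau^2)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:mix}]
By \eqref{eq:mix2} and \eqref{eq:kappa}, $\psi^2=\int\rho_*(\cdot-a)\,m(\d a)$ as a Bochner integral in $\B_{M,p}$. Insert this in each argument of the multilinear forms of Lemma~\ref{lem:multi}. This yields \eqref{eq:mixN}.
\end{proof}

\begin{lem}\label{lem:approx}
If $\{V_n\}$ concentrates at the origin, then for every $\ba$ and $g\in C_c^1(\X)$,
\[
g\Pi^{V_n}_\ba\to g\Pi_\ba\ \text{ in }L^2,\qquad\cE^{V_n}_\ba(g\Pi_\ba^{V_n})\to\cQ_\ba(g).
\]
\end{lem}
\begin{proof}
By \eqref{eq:mix2} and Lemma~\ref{lem:conc}, $\psi_n^2\to\rho_*$ in every $\B_{M,p}$. The second limit now follows from Lemma~\ref{lem:multi}. H\"older's inequality gives $(\Pi_\ba^{V_n})^2\to\Pi_\ba^2$ in $L^1_{\rm loc}$. The first limit follows because $|\sqrt s-\sqrt t|^2\leq|s-t|$.
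\end{proof}

\subsection{Removing the displacements}
For $\Psi\in L^2(\X)$, let $\Psi^\sharp$ be the function whose Fourier transform is $|\widehat\Psi|$. It has the same norm and the same kinetic energy as $\Psi$.

\begin{lem}\label{lem:sharp}
For $V\in\Vc$, $\Psi\in H^1(\X)$ and every $\ba$, we have $\cE^V(\Psi^\sharp)\leq\cE^V_\ba(\Psi)$.
\end{lem}
\begin{proof}
By Bochner's theorem, $V(z)=\int\e^{\ii k\cdot z}w(\d k)$ for a finite positive measure $w$. Hence
\[
\int V(x_\sigma-a_\sigma)|\Psi|^2\d x=\int\e^{-\ii k\cdot a_\sigma}\int\overline{\widehat\Psi(p)}\,\widehat\Psi(p-k_\sigma)\,\d p\,w(\d k)\leq\int V(x_\sigma)|\Psi^\sharp|^2\d x.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:Qa}
For every $\ba$ and $g\in C_c^1(\X)$, we have $\cQ_\ba(g)\geq-r_N\cN_\ba(g)$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:sharp} gives $\cE_\ba^{W_j}(g\Pi_\ba^{W_j})\geq-\gamma_N(W_j)\|g\Pi_\ba^{W_j}\|^2$. Let $j\to\infty$, using Lemmas~\ref{lem:W} and~\ref{lem:approx}.
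\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, except for strictness]
By \eqref{eq:scale}, we may assume $\gamma_2(V)=1$. Theorem~\ref{thm:mix} and Proposition~\ref{prop:Qa} give
\[
\cE^V(g\Pi^V)=\int\cQ_\ba(g)\,\bfm(\d\ba)\geq-r_N\int\cN_\ba(g)\,\bfm(\d\ba)=-r_N\|g\Pi^V\|^2 .
\]
These functions form a core, so $\gamma_N(V)\leq r_N$. The constant is optimal because $\gamma_N(W_j)\to r_N$.
\end{proof}

Strictness is proved in Section~\ref{sec:other} and is not used before then.

\section{Convergence of the moment semigroups}\label{sec:conv}
Here we prove that (c) implies (d) in Theorem~\ref{thm:rigid}. We show that the resolvents have a limit that does not depend on the concentrating sequence. The reference potentials then identify it.

\begin{prop}\label{prop:conv}
If a sequence $V_n\in\Vc$ concentrates at the origin, then $\e^{-tH_N^{V_n}}\to\e^{-tH^*_N}$ strongly for all $N\geq2$ and $t\geq0$.
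\end{prop}
\begin{proof}
Take $\X=\R^{2N}$ and $q>r_N$. By \eqref{eq:sharp}, the resolvents $R_n(q)\defeq(H_N^{V_n}+q)^{-1}$ are uniformly bounded. For $F\in L^2$, put
\begin{align*}
S_n(F)&\defeq\la F,R_n(q)F\ra=\sup_{\Psi}\big\{2\Re\la F,\Psi\ra-\cE^{V_n}(\Psi)-q\|\Psi\|^2\big\},\\
S(F)&\defeq\sup_{\ba,\,g}\big\{2\Re\la F,g\Pi_\ba\ra-\cQ_\ba(g)-q\cN_\ba(g)\big\}
=\sup_{\ba,\,g\neq0}\frac{|\la F,g\Pi_\ba\ra|^2}{\cQ_\ba(g)+q\cN_\ba(g)} .
\end{align*}
The first supremum may be taken over $H^1$ or over $C_c^1$. By Proposition~\ref{prop:Qa}, $S^{1/2}$ is a seminorm with $S(F)\leq\|F\|^2/(q-r_N)$. We show that $S_n(F)\to S(F)$ whenever $\widehat F\geq0$.
\smallskip

\noindent{\sc Step 1.} Use the trial function $\Psi=(g\Pi_\ba^{V_n})^\sharp$. Since $\widehat F\geq0$, we have $\la F,\Psi\ra\geq\Re\la F,g\Pi_\ba^{V_n}\ra$. Lemmas~\ref{lem:sharp} and~\ref{lem:approx} then give $\liminf_nS_n(F)\geq S(F)$.
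\smallskip

\noindent{\sc Step 2.} Let $m_n,\bfm_n$ be the measures of Theorem~\ref{thm:mix} for $\psi_n$, and put $J_\ba^n\defeq\Pi_\ba/\Pi^{V_n}$. By \eqref{eq:mix2}, $\int J_\ba^n(x)^2\,\bfm_n(\d\ba)=1$ for a.e.\ $x$. Hence
\[
\la F,g\Pi^{V_n}\ra=\int\la J^n_\ba F,g\Pi_\ba\ra\,\bfm_n(\d\ba).
\]
Together with \eqref{eq:mixN}, this gives
\begin{align}\label{eq:Sn}
S_n(F)\leq\int S(J_\ba^nF)\,\bfm_n(\d\ba).
\end{align}

By Lemma~\ref{lem:conc}, there are $\eta_n\searrow0$ with $m_n(B_{\eta_n})\to1$. Let $A_n\defeq\{\ba;\max_\sigma|a_\sigma|\leq\eta_n\}$, so that $\bfm_n(A_n)\to1$. The functions
\[
\vartheta_n(x)\defeq\int_{A_n}J^n_\ba(x)\,\bfm_n(\d\ba)=\prod_\sigma\frac{\int_{B_{\eta_n}}\psi_*(x_\sigma-a)\,m_n(\d a)}{\psi_n(x_\sigma)}
\]
converge to $1$ locally in measure. By the Cauchy--Schwarz inequality, they are bounded by $\bfm_n(A_n)^{1/2}$. Therefore
\[
\int\|J_\ba^nF-\mathbf 1_{A_n}(\ba)F\|^2\,\bfm_n(\d\ba)=\int\big(1+\bfm_n(A_n)-2\vartheta_n\big)|F|^2\,\d x\to0 .
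\]
Minkowski's inequality in \eqref{eq:Sn} now gives $\limsup_nS_n(F)\leq S(F)$.
\smallskip

\noindent{\sc Step 3.} Steps 1 and 2 also apply to $\{W_j\}$. So $S(F)=\la F,(H_N^*+q)^{-1}F\ra$ when $\widehat F\geq0$, by Lemma~\ref{lem:W}.

All the resolvents commute with the antiunitary map $F\mapsto\overline{F(-\,\cdot)}$, which fixes each $F$ with $\widehat F\geq0$. Their matrix elements between two such functions are thus real, and they converge by polarization. These functions span $L^2$. Hence $R_n(q)\to(H^*_N+q)^{-1}$ weakly for every $q>r_N$.

By Vitali's theorem, the derivatives in $q$ converge weakly as well. So $\|R_n(q)F\|^2=\la F,R_n(q)^2F\ra$ converges to $\|(H_N^*+q)^{-1}F\|^2$ for every $F\in L^2$, and the resolvents converge strongly. The operators are uniformly bounded below, so the semigroups converge strongly.
\end{proof}

\section{Rigidity}\label{sec:rigid}
If $V$ is nearly extremal, Proposition~\ref{prop:Qa} must be nearly an equality for most of the displacements in \eqref{eq:mixN}. We will show that this forces
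\[
d(\ba)\defeq a_{12}+a_{23}-a_{13}
\]
to be small. Given the positions of the particles, the three displacements are independent, so each of them must be nearly deterministic.

Throughout Sections~\ref{sec:compact}--\ref{sec:rigid1}, fix $N\geq3$ and $q>r_N$, and take $\X=\X_N$. Let $R_{j,\ba}$ be the resolvent at $-q$ of the operator with form $\cE_\ba^{W_j}$, and put $R_j\defeq R_{j,0}$. By Lemma~\ref{lem:sharp} and \eqref{eq:sharp}, all these forms are bounded below by $-r_N$.

\subsection{Compactness of almost minimizers}\label{sec:compact}
\begin{lem}\label{lem:bind}
For $1\leq l<N$, we have $r_N\geq r_l+r_{N-l}+1$.
\end{lem}
\begin{proof}
For $l,l'\geq2$ and $V\in\V$, we claim that $\gamma_{l+l'-1}(V)\geq\gamma_l(V)+\gamma_{l'}(V)$. Multiply a real $l$-body trial function $\Psi$ of $(x_i-x_l)_{i<l}$ by a real $l'$-body trial function $\Psi'$ of $(x_i-x_l)_{i>l}$. The cross term in the kinetic energy is a multiple of $\int\Psi\nabla_{x_l}\Psi\cdot\int\Psi'\nabla_{x_l}\Psi'$, which vanishes. The additional pair potentials only lower the energy. This proves the claim.

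Taking $V=W_j$ and $j\to\infty$ gives $r_{l+l'-1}\geq r_l+r_{l'}$, which is trivially true also for $l=1$ or $l'=1$. Hence $r_N\geq r_l+r_{N-l+1}\geq r_l+r_{N-l}+r_2$.
\end{proof}

\begin{lem}\label{lem:compact}
Let $j_n\to\infty$. Let $\Theta_n\in H^1(\X_N)$ satisfy $\|\Theta_n\|=1$ and $\cE^{W_{j_n}}(\Theta_n)\to-r_N$. Then
\begin{align}\label{eq:eig}
R_{j_n}\Theta_n-(q-r_N)^{-1}\Theta_n\to0\quad\text{in }L^2,
\end{align}
and $\{\Theta_n\}$ is relatively compact in $L^2(\X_N)$.
\end{lem}
\begin{proof}
The spectral measures of $\Theta_n$ live on $[-r_N,\infty)$, and their means tend to $-r_N$. This proves \eqref{eq:eig}. Write $W=W_{j_n}$ and $\Lambda=\Lambda_{j_n}$.
\smallskip

\noindent{\sc Step 1.} We show that no mass escapes to infinity. For $L\geq1$, take a Ruelle--Simon partition of unity $\chi_0^2+\sum_D\chi_D^2=1$ at scale $L$ \cite[Chapter~3]{CFKS}. Here $D$ runs over the decompositions of the particles into two clusters, and $\chi_0$ is supported in $\{|x|\leq2L\}$. On the support of $\chi_D$, particles in different clusters are at distance at least $cL$. All gradients are bounded by $C/L$.

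For large $n$, the two clusters do not interact on the support of $\chi_D$. So \eqref{eq:sharp} and Lemma~\ref{lem:bind} give $\cE^W(\chi_D\Theta_n)\geq(1-r_N)\|\chi_D\Theta_n\|^2$. The IMS localization formula yields
\[
\cE^W(\Theta_n)\geq-r_N+\sum_D\|\chi_D\Theta_n\|^2-CL^{-2}.
\]
Hence $\limsup_n\int_{|x|>2L}|\Theta_n|^2\leq CL^{-2}$.
\smallskip

\noindent{\sc Step 2.} We show local compactness. Put $\Xi_n\defeq R_{j_n}\Theta_n$. Both $\|\Xi_n\|$ and $\cE^W(\Xi_n)$ are bounded. By Lemma~\ref{lem:W}~(2$\cc$),
\[
\Lambda\sum_\sigma\int W(x_\sigma)|\Xi_n|^2=\cE^W(\Xi_n)-\cE^{(1+\Lambda)W}(\Xi_n)\leq C .
\]
The affine subspaces $\{x_\sigma=z\}$ have codimension two. The trace theorem on them gives $\int W(x_\sigma)|u|^2\leq C\Lambda\|u\|_{H^{3/2}}^2$. By the Cauchy--Schwarz inequality, $W(x_\sigma)\Xi_n$ is bounded in $H^{-3/2}$. Since
\[
(q-\tfrac12\Delta)\Xi_n=\Theta_n+\sum_\sigma W(x_\sigma)\Xi_n,
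\]
the sequence $\{\Xi_n\}$ is bounded in $H^{1/2}$. Rellich's theorem, \eqref{eq:eig} and Step~1 complete the proof.
\end{proof}

\subsection{Near equality for displaced collisions}
Let $R^0\defeq(q-\frac12\Delta)^{-1}$ and $U\defeq\sum_\sigma W_j(x_\sigma-a_\sigma)$. The operator $U$ is bounded, and $0\leq U\leq r_N-\frac12\Delta$. So $\|(R^0)^{1/2}U(R^0)^{1/2}\|<1$, and
\begin{align}\label{eq:neumann}
R_{j,\ba}=\sum_{l\geq0}\ \sum_{\sigma_1,\ldots,\sigma_l}R^0\,W_j(x_{\sigma_1}-a_{\sigma_1})\,R^0\cdots W_j(x_{\sigma_l}-a_{\sigma_l})\,R^0 .
\end{align}
In Fourier space, every factor preserves positivity when $\ba=0$, and the displacements only insert phases. Thus each term $A_\ba$ of \eqref{eq:neumann} satisfies
\begin{align}\label{eq:dom}
|\la\Phi,A_\ba\Phi\ra|\leq\la\Phi^\sharp,A_0\Phi^\sharp\ra .
\end{align}
Let $A^\sigma_{j,\ba}$ be the sum of the terms with $l\geq1$ and $\sigma_1=\cdots=\sigma_l=\sigma$. In these terms the phases multiply to a function of the total momentum transfer $k$. So there is a kernel $D_j^\sigma\geq0$, independent of $\ba$, such that
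\begin{align}\label{eq:D}
\widehat{A^\sigma_{j,\ba}\Phi}(p)=\int_{\R^2}D^\sigma_j(p,k)\,\e^{-\ii k\cdot a_\sigma}\,\widehat\Phi(p-k_\sigma)\,\d k .
\end{align}

\begin{lem}\label{lem:D}
For each $M<\infty$, there is $c(M)>0$ such that $D_j^\sigma(p,k)\geq c(M)$ for $|p|,|k|\leq M$ and all large $j$.
\end{lem}
\begin{proof}
Write $p=\ell_\sigma+p^\perp$, where $\ell\in\R^2$ and $p^\perp$ is orthogonal to every $k_\sigma$. Put $s\defeq q+|p^\perp|^2/2$, so that $q+|p|^2/2=s+|\ell|^2$. Let $G_s$ denote both $(s-\Delta)^{-1}$ on $L^2(\R^2)$ and its convolution kernel. For fixed $p^\perp$, the operator $A_{j,0}^\sigma$ acts in the variable $\ell$ as the Fourier representation of
\[
(h_{W_j}+s)^{-1}-G_s=G_sT_sG_s,\qquad T_s\defeq\sum_{l\geq0}W_j(G_sW_j)^l .
\]
The kernel of $T_s$ is a finite positive measure $T_s(\d z,\d z')$ on $(\operatorname{supp}W_j)^2$. Its mass $t_j(s)$ is nonincreasing in $s$. Since $D_j^\sigma$ is real,
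\[
D_j^\sigma(p,k)=\frac{\iint\cos\big(\ell\cdot z-(\ell-k)\cdot z'\big)\,T_s(\d z,\d z')}{(2\pi)^2(s+|\ell|^2)(s+|\ell-k|^2)} .
\]
The supports of $W_j$ shrink to the origin. So for $|p|,|k|\leq M$ and large $j$, the numerator is at least $t_j(s_0)/2$, where $s_0\defeq q+M^2/2$.

It remains to bound $t_j(s_0)$ below. The operator norm of $G_{s_0}T_{s_0}G_{s_0}$ is at most $t_j(s_0)\int G_{s_0}(z)^2\d z$. It is at least $(s_0-1)^{-1}-s_0^{-1}$, because $-1$ is an eigenvalue of $h_{W_j}$.
\end{proof}

\begin{prop}\label{prop:stab}
Suppose that $\cN_{\ba^n}(g_n)=1$ and $\cQ_{\ba^n}(g_n)\to-r_N$. Then $d(\ba^n)\to0$. Moreover, along a subsequence, the law of $x_{12}-a^n_{12}$ under $|g_n\Pi_{\ba^n}|^2\d x$ converges weakly to an absolutely continuous probability measure.
\end{prop}
\begin{proof}
The hypotheses pass to subsequences, so it suffices to prove both claims along a subsequence. By Lemma~\ref{lem:approx}, we can choose $j_n\to\infty$ and unit vectors $\Phi_n\in H^1$ such that
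\[
\|\Phi_n-g_n\Pi_{\ba^n}\|\to0,\qquad\cE^{W_{j_n}}_{\ba^n}(\Phi_n)\to-r_N .
\]
By Lemma~\ref{lem:sharp}, the functions $\Theta_n\defeq\Phi_n^\sharp$ satisfy the hypotheses of Lemma~\ref{lem:compact}. We may therefore assume that $\Theta_n\to\Theta$ in $L^2$.
\smallskip

\noindent{\sc Step 1.} We show that $\widehat\Theta>0$ a.e. By \eqref{eq:neumann} and Lemma~\ref{lem:D}, for large $n$ and a.e.\ $|p|\leq M$,
\[
\widehat{R_{j_n}\Theta_n}(p)\geq c(M)\int_{B_M}\widehat\Theta_n(p-k_\sigma)\,\d k .
\]
By \eqref{eq:eig}, the limit of this inequality is $(q-r_N)^{-1}\widehat\Theta(p)\geq c(M)\int_{B_M}\widehat\Theta(p-k_\sigma)\d k$.

Let $Z$ be the zero set of $\widehat\Theta$. Since $M$ is arbitrary, $\mathbf 1_Z\leq\mathbf 1_Z(\cdot-k_\sigma)$ a.e., for a.e.\ $k$. Translations are continuous in $L^1_{\rm loc}$, so this holds for every $k$. Using $-k$ as well gives equality. The vectors $k_\sigma$, over all $k$ and $\sigma$, span $\X_N$. So $\mathbf 1_Z$ is a.e.\ constant, and it is zero because $\|\Theta\|=1$.
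\smallskip

\noindent{\sc Step 2.} We control the phases. Write $\widehat\Phi_n=\omega_n\widehat\Theta_n$ with $|\omega_n|=1$, and put
\[
\zeta_n^\sigma(p,k)\defeq\overline{\omega_n(p)}\,\omega_n(p-k_\sigma)\,\e^{-\ii k\cdot a_\sigma^n}.
\]
Jensen's inequality for the spectral measure of $\Phi_n$ gives
\[
\la\Theta_n,R_{j_n}\Theta_n\ra-\la\Phi_n,R_{j_n,\ba^n}\Phi_n\ra\leq\frac1{q-r_N}-\frac1{q+\cE^{W_{j_n}}_{\ba^n}(\Phi_n)}\to0 .
\]
By \eqref{eq:dom}, each term of \eqref{eq:neumann} contributes a nonnegative real part to the left-hand side. Keeping only the terms in \eqref{eq:D}, we get
\[
\iint D^\sigma_{j_n}(p,k)\,\widehat\Theta_n(p)\,\widehat\Theta_n(p-k_\sigma)\,\big(1-\Re\zeta_n^\sigma(p,k)\big)\,\d p\,\d k\to0 .
\]
By Lemma~\ref{lem:D} and Step~1, $\zeta_n^\sigma\to1$ locally in measure. Passing to a subsequence, we have $\zeta_n^\sigma\to1$ a.e.\ for every $\sigma$.
\smallskip

\noindent{\sc Step 3.} Since $k_{12}+k_{23}=k_{13}$, the phases $\omega_n$ cancel around the triangle:
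\[
\zeta_n^{12}(p,k)\,\zeta_n^{23}(p-k_{12},k)\,\overline{\zeta_n^{13}(p,k)}=\e^{-\ii k\cdot d(\ba^n)} .
\]
So $\e^{-\ii k\cdot d(\ba^n)}\to1$ for a.e.\ $k$. Integrating against a Gaussian density shows that $d(\ba^n)\to0$.

Finally, for a.e.\ $k$,
\[
\int\e^{\ii k\cdot(x_{12}-a^n_{12})}|\Phi_n|^2\d x=\int\widehat\Theta_n(p)\widehat\Theta_n(p-k_{12})\zeta_n^{12}(p,k)\,\d p\to\int\e^{\ii k\cdot x_{12}}|\Theta|^2\d x .
\]
Convergence of characteristic functions a.e.\ to a characteristic function implies weak convergence. The limit is the law of $x_{12}$ under $|\Theta|^2\d x$, which is absolutely continuous.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid} (1$\cc$)}\label{sec:rigid1}
For $g\neq0$, define the excess energy $e(\ba,g)\defeq r_N+\cQ_\ba(g)/\cN_\ba(g)\geq0$. Arguing by contradiction, Proposition~\ref{prop:stab} gives two uniform statements.
\begin{itemize}[leftmargin=6\labelsep]
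\item[(S1)] For every $\eta>0$, there is $\delta>0$ such that $e(\ba,g)\leq\delta$ implies $|d(\ba)|\leq\eta$.
\item[(S2)] There is $L\geq1$ such that, whenever $e(\ba,g)\leq1/L$, the event $\{1/L\leq|x_{12}-a_{12}|\leq L\}$ has probability at least $1/2$ under $|g\Pi_\ba|^2\d x/\cN_\ba(g)$.
\end{itemize}

Suppose that $\gamma_N(V_n)\to r_N$. Let $m_n,\bfm_n$ be the measures of Theorem~\ref{thm:mix} for ground states $\psi_n$. Choose $g_n\in C_c^1(\X_N)$ with $\|g_n\Pi^{V_n}\|=1$ and $\cE^{V_n}(g_n\Pi^{V_n})\to-r_N$. By \eqref{eq:mixN},
\[
\P_n(\d x,\d\ba)\defeq|g_n(x)\Pi_\ba(x)|^2\,\d x\,\bfm_n(\d\ba)
\]
is a probability measure, and the mean of $e(\ba,g_n)$ under $\P_n$ tends to zero. By (S1) and (S2), there are $\eta_n\searrow0$ such that, for large $n$,
\begin{align}\label{eq:two}
\P_n\big(|d(\ba)|>\eta_n\big)\leq\eta_n^2,\qquad\P_n\big(1/L\leq|x_{12}-a_{12}|\leq L\big)\geq1/3 .
\end{align}

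Condition on $x$ and on all $a_\sigma$ with $\sigma\neq12$. The conditional law of $a_{12}$ is $\pi_n(x_{12},\d a)$, where
\[
\pi_n(z,\d a)\defeq\frac{\rho_*(z-a)\,m_n(\d a)}{(\rho_**m_n)(z)} .
\]
With probability at least $1-\eta_n$, the first event in \eqref{eq:two} has conditional probability at most $\eta_n$. With probability at least $1/3-\eta_n$, the second has conditional probability greater than $\eta_n$. For large $n$, some value of the conditioning variables has both properties. Let $z_n$ and $c_n$ be the corresponding values of $x_{12}$ and $a_{13}-a_{23}$. Then
\begin{align}\label{eq:ball}
\pi_n(z_n,c_n+B_{\eta_n})\geq1-\eta_n,
\end{align}
and the disc $c_n+B_{\eta_n}$ meets the annulus $\{a;1/L\leq|z_n-a|\leq L\}$. So $1/(2L)\leq|z_n-a|\leq2L$ throughout this disc when $n$ is large.

Put $\mu_n\defeq m_n(c_n+\cdot)/m_n(c_n+B_{\eta_n})$, so that $\mu_n(B_{\eta_n})=1$. By \eqref{eq:kappa} and \eqref{eq:ball},
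\[
c(2L)\int_{|a|>\eta_n}\kappa\,\d\mu_n\leq\int_{|a|>\eta_n}\rho_*(z_n-c_n-a)\,\mu_n(\d a)\leq\frac{\eta_n}{1-\eta_n}\,\sup_{|z|\geq1/(2L)}\rho_*(z)\to0 .
\]
Thus $\kappa\mu_n\to\kappa(0)\delta_0$, and Lemma~\ref{lem:conc} gives $\rho_**\mu_n\to\rho_*$ in $L^1_{\rm loc}$. Since $\rho_**\mu_n$ is a positive multiple of $\psi_n(c_n+\cdot)^2$, the sequence $\{V_n\}$ concentrates at $\{c_n\}$.\qed

\subsection{Proof of Theorem~\ref{thm:rigid} (2$\cc$)}
Clearly (b) implies (a), and (c) implies (d) by Proposition~\ref{prop:conv}. Under (d), lower semicontinuity of the operator norm gives
\[
\e^{r_N}=\|\e^{-H^*_N}\|\leq\liminf_n\|\e^{-H_N^{V_n}}\|=\liminf_n\e^{\gamma_N(V_n)}.
\]
Together with \eqref{eq:sharp}, this proves (b).

It remains to show that (a) implies (c). By (1$\cc$), we have $\psi_n(c_n+\cdot)\to\psi_*$ in $L^2_{\rm loc}$ for some $\{c_n\}$. Take $\chi\in C_c^\infty(\R^2)$ equal to $1$ on $B_1$, and put $u_n\defeq\chi((\cdot-c_n)/L_n)\psi_n$. If $L_n\to\infty$ slowly enough, then $u_n(c_n+\cdot)\to\psi_*$ in $L^2$ and
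\[
\la u_n,(h_{V_n}+1)u_n\ra=L_n^{-2}\int|(\nabla\chi)((z-c_n)/L_n)|^2\psi_n(z)^2\,\d z\to0 .
\]
Translations do not change $|\widehat u_n|$, and $\widehat\psi_*>0$. Hence $u_n^\sharp\to\psi_*$ in $L^2$. Lemma~\ref{lem:sharp} for $N=2$ gives $\la u_n^\sharp,(h_{V_n}+1)u_n^\sharp\ra\to0$. Now Lemma~\ref{lem:twobody} yields (c).\qed

\section{Proofs of the remaining statements}\label{sec:other}
\begin{proof}[Proof of strictness in Theorem~\ref{thm:sharp}]
Suppose that $V\in\V$ has $\gamma_2(V)=1$ and $\gamma_N(V)=r_N$ for some $N\geq3$. Apply Theorem~\ref{thm:rigid}~(1$\cc$) to the constant sequence. Then positive multiples of $\psi(c_n+\cdot)^2$ converge to $\rho_*$ in $L^1(B_1)$. Since $V$ is bounded, Harnack's inequality gives $\sup_{c+B_1}\psi\leq C\inf_{c+B_1}\psi$ uniformly in $c\in\R^2$. So $\rho_*$ would be bounded on $B_1$, which is false.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SHE}]
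By \eqref{eq:dual}, $\E[Y^N]\leq\e^{t\gamma_N(V)}$. So (1$\cc$) follows from \eqref{eq:sharp}.

For (2$\cc$), put $u\defeq y/\theta$ and $N\defeq\lfloor(1-\eta/2)\frac{a_*}{8\pi}\log u\rfloor$. By \eqref{eq:FS}, there is $C(\eta)$ such that $u\geq C(\eta)$ implies
\[
N\geq2,\qquad r_N\leq u,\qquad N-1\geq(1-\eta)\frac{a_*}{8\pi}\log u .
\]
Markov's inequality and (1$\cc$) give $\P(Y\geq\e^y)\leq\e^{r_N\theta-Ny}\leq\e^{-(N-1)y}$.
\end{proof}

We close with singular potentials. For $\Psi\in C_c^\infty(\R^{2N})$, the density $n_\sigma$ of $x_\sigma$ under $|\Psi|^2\d x$ is continuous with compact support. So for any positive Radon measure $V$ on $\R^2$, we can define
\[
\gamma_N(V)\defeq\sup\Big\{\sum_\sigma\int n_\sigma\,\d V-\frac12\|\nabla\Psi\|^2;\ \Psi\in C_c^\infty,\ \|\Psi\|=1\Big\}\in[0,\infty].
\]

\begin{prop}\label{prop:measure}
The inequality \eqref{eq:sharp} holds for every even, positive Radon measure $V$.
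\end{prop}
\begin{proof}
We may assume $V\neq0$. Then $V_n\defeq(\mathbf 1_{B_n}V)*\phi_{1/n}$ belongs to $\V$ for large $n$. The functional $\gamma_2$ is monotone, translation invariant, and a supremum of affine functionals. Hence $\gamma_2(V_n)\leq\gamma_2(V)$. For each fixed $\Psi$, we have $\int n_\sigma V_n\,\d z\to\int n_\sigma\,\d V$. Therefore $\gamma_N(V)\leq\liminf_n\gamma_N(V_n)\leq r_N\gamma_2(V)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGHH} S.~Albeverio, F.~Gesztesy, R.~H\o egh-Krohn and H.~Holden. Point interactions in two dimensions: basic properties, approximations and applications to solid state physics. \emph{J. Reine Angew. Math.} {\bf 380} (1987), 87--107.

\bibitem{BC} L.~Bertini and N.~Cancrini. The two-dimensional stochastic heat equation: renormalizing a multiplicative noise. \emph{J. Phys. A} {\bf 31} (1998), 615--622.

\bibitem{BT} L.~W.~Bruch and J.~A.~Tjon. Binding of three identical bosons in two dimensions. \emph{Phys. Rev. A} {\bf 19} (1979), 425--432.

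\bibitem{CRW} J.~Cao, G.~Rang and J.-L.~Wu. Critical stochastic heat flow for planar directed polymers with non-summable spatial correlations. arXiv:2612.28244.

\bibitem{CSZ} F.~Caravenna, R.~Sun and N.~Zygouras. The critical 2d stochastic heat flow. \emph{Invent. Math.} {\bf 233} (2023), 325--460.

\bibitem{Chen} Y.-T.~Chen. Two-dimensional delta-Bose gas: skew-product relative motions. arXiv:2207.06331.

\bibitem{Chen2} Y.-T.~Chen. Stochastic motions of the two-dimensional many-body delta-Bose gas. Preprint (2024).

\bibitem{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch and B.~Simon. \emph{Schr\"odinger Operators}. Springer, 1987.

\bibitem{DDMSV} C.~Dellacherie, M.~Duarte, S.~Mart\'inez, J.~San Mart\'in and P.~Vandaele. Powers of Brownian Green potentials. arXiv:2004.02930.

\bibitem{DFT} G.~F.~Dell'Antonio, R.~Figari and A.~Teta. Hamiltonians for systems of $N$ particles interacting through point interactions. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} {\bf 60} (1994), 253--290.

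\bibitem{DR} J.~Dimock and S.~G.~Rajeev. Multi-particle Schr\"odinger operators with point interactions in the plane. \emph{J. Phys. A} {\bf 37} (2004), 9157--9173.

\bibitem{DHP} H.~Drillick, J.~Hou and S.~Parekh. A universality result for the critical 2d stochastic heat flow. arXiv:2609.15832.

\bibitem{Eisenbaum} N.~Eisenbaum. Characterization of positively correlated squared Gaussian processes. arXiv:1402.6160.

\bibitem{FS} R.~L.~Frank and R.~Seiringer. Large particle number asymptotics for point-interacting bosons in the plane. arXiv:2611.06669.

\bibitem{GN} S.~Ganguly and K.~Nam. Sharp moment and upper tail asymptotics for the critical 2d stochastic heat flow. Preprint (2025).

\bibitem{GH} M.~Griesemer and M.~Hofacker. From short-range to contact interactions in two-dimensional many-body quantum systems. \emph{Ann. Henri Poincar\'e} {\bf 23} (2022), 2769--2818.

\bibitem{GQT} Y.~Gu, J.~Quastel and L.-C.~Tsai. Moments of the 2D SHE at criticality. \emph{Probab. Math. Phys.} {\bf 2} (2021), 179--219.

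\bibitem{HP} R.~L.~Hall and H.~R.~Post. Many-particle systems: IV. Short-range interactions. \emph{Proc. Phys. Soc.} {\bf 90} (1967), 381--396.

\bibitem{HS} H.-W.~Hammer and D.~T.~Son. Universal properties of two-dimensional boson droplets. \emph{Phys. Rev. Lett.} {\bf 93} (2004), 250408.

\bibitem{Jastrow} R.~Jastrow. Many-body problem with strong forces. \emph{Phys. Rev.} {\bf 98} (1955), 1479--1484.

\bibitem{LS} E.~Lenzmann and J.~Sok. A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order. \emph{Int. Math. Res. Not.} (2021).

\bibitem{LW} X.-M.~Li and T.-C.~Wang. Near-optimal bounds for the critical 2d SHF and the delta-Bose gas. arXiv:2611.03191.

\bibitem{PHM} L.~Platter, H.-W.~Hammer and U.-G.~Mei\ss ner. Universal properties of the four-boson system in two dimensions. \emph{Few-Body Syst.} {\bf 35} (2004), 169--174.

\bibitem{SSV} R.~L.~Schilling, R.~Song and Z.~Vondra\v cek. \emph{Bernstein Functions: Theory and Applications}, 2nd ed. De Gruyter, 2012.

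\bibitem{Simon} B.~Simon. The bound state of weakly coupled Schr\"odinger operators in one and two dimensions. \emph{Ann. Phys.} {\bf 97} (1976), 279--288.

\bibitem{Thomas} L.~H.~Thomas. The interaction between a neutron and a proton and the structure of H$^3$. \emph{Phys. Rev.} {\bf 47} (1935), 903--909.

\bibitem{Tsai} L.-C.~Tsai. Stochastic heat flow by moments. arXiv:2410.14657.
\end{thebibliography}

\end{document}
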